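# A Short Proof of the Six Structural Properties of Nest(P)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin associated with every convex polygon $P$ an arrangement of line segments, $\mathrm{Nest}(P)$, and proved six properties describing how it meets the boundary of $P$. We give a short, self-contained proof of all six, with the same hypotheses and with all degenerate cases included. The main tool is an elementary lemma on the lines lying midway between parallel supporting lines of $P$. It confines the directions relevant to a point outside the interior of $P$ to a half-circle, where they are easy to compare. The bounding-quadrants, the induction on tilings, the cutting of the inner boundary and the explicit sector boundaries of the original proof are not needed.

## 1 Introduction

Structures attached to a convex polygon are useful in geometric optimization when they change monotonically along its boundary. The structure $\mathrm{Nest}(P)$ of Jin [1] is an example. It arose from the search for the largest parallelograms in a convex polygon $P$ [2].

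Roughly, one takes two nonparallel supporting lines, touching $P$ at $A$ and $B$, and the point $Z\in P$ with the largest product of distances to them. The points $A+B-Z$ fill a region, which is divided into *blocks* by the locations of $A,B$ and into *sectors* by the location of $Z$. The boundaries of these pieces form $\mathrm{Nest}(P)$. The main theorem of [1] lists six properties of this structure, and its proof occupies Sections 2–6 of that paper. Here we prove it again in a few pages. All definitions in this section are Jin's.

### 1.1 Units and the chasing relation

Let $P$ be a compact convex polygon with vertices $v_1,\dots,v_n$ in clockwise order and open edges $e_i=(v_i,v_{i+1})$, indices modulo $n$. As in [1], no two edges are parallel.

**Units.** Vertices and edges are called *units*. They partition $\partial P$. Put $back(v_i)=e_{i-1}$, $forw(v_i)=e_i$ and $back(e_i)=forw(e_i)=e_i$.

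**Chasing.** Write $e_i\prec e_j$ if the clockwise turn from the direction of $e_i$ to that of $e_j$ lies strictly between $0$ and $\pi$. A unit $u$ *chases* $u'$ if $back(u)\prec back(u')$ and $forw(u)\prec forw(u')$.

### 1.2 The set $\mathcal T$, blocks and sectors

**$Z$-points.** For $e_i\prec e_j$, let $Z_i^j=Z_{e_i}^{e_j}$ be the point of $P$ maximizing the product of the distances to the lines of $e_i$ and $e_j$. It is unique and lies on $\partial P$ (Lemma 1). If $u$ chases $u'$, let $\zeta(u,u')$ be the closed clockwise arc of $\partial P$ from $Z_{back(u)}^{back(u')}$ to $Z_{forw(u)}^{forw(u')}$. It is a single point when these two coincide.

**Blocks and sectors.** Put $f(B,Z,A)=A+B-Z$ and
$$\mathcal T=\bigcup_{u\text{ chases }u'}u'\times\zeta(u,u')\times u .$$
For $u$ chasing $u'$, and for any unit $w$, put
$$\mathsf{block}(u,u')=f\big(u'\times\zeta(u,u')\times u\big),\qquad \mathsf{sector}(w)=f\big(\{(B,Z,A)\in\mathcal T: Z\in w\}\big).$$
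Let $\mathcal T^*$ consist of the triples of $\mathcal T$ whose image lies on $\partial P$. The *inner boundary* $\sigma P$ of $f(\mathcal T)$ is an oriented closed polygonal curve, defined in subsection 2.1.

### 1.3 The result

**Theorem 1** (Jin [1, Theorem 1]).

- **Block-disjointness.** Two different blocks can meet only in the interior of $P$.
- **Interleavity-of-$f$.** The curves $\sigma P$ and $\partial P$ interleave: they pass through their common points in the same cyclic order.
- **Reversibility-of-$f$.** The map $f:\mathcal T^*\to f(\mathcal T)\cap\partial P$ is bijective. Let $f_2^{-1}$ be the middle component of its inverse.
- **Monotonicity-of-$f$.** As $X$ goes once clockwise around $f(\mathcal T)\cap\partial P$, the point $f_2^{-1}(X)$ goes once clockwise around $\partial P$, non-strictly.
- **Sector-monotonicity.** The intersections of $\partial P$ with $\mathsf{sector}(v_1),\mathsf{sector}(e_1),\dots,\mathsf{sector}(v_n),\mathsf{sector}(e_n)$ are pairwise disjoint and occur in this clockwise order.
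- **Sector-continuity.** For each vertex $V$, the set $\mathsf{sector}(V)\cap\partial P$ is connected (possibly empty).

**Note.** Consecutive visits of $\sigma P$ to the same point of $\partial P$ count as one. Such visits already occur when $P$ is a triangle.

We do not treat the secondary, algorithmic theorem of [1], which makes further use of the auxiliary objects built there.

**Related work.** The only earlier proof of Theorem 1 that we know is in [1]. The uniqueness, midpoint property and monotonicity of the $Z$-points come from [2, Section 3]. Lemma 1 proves them for arbitrary supporting lines, using the comparison of midpoints found there. The midpoint property is also familiar from smallest enclosing triangles [3]. Lemma 3 is related to the containment of blocks in quadrants [1, Lemma 4], and Lemma 4 takes over the role of the peculiarity of those quadrants [1, Lemma 6].

Middle lines of convex bodies, including their intersections with a fixed line, were studied by Schneider [4]. Our Lemma 4 is a form of the classical fact that two convex bodies with disjoint interiors have two outer common tangents, applied to $P$ and a point reflection of $P$. We use no result of these papers without proof.

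**Organization.** Section 2 gives the remaining definitions and states five lemmas. Section 3 outlines the argument, Section 4 proves the lemmas, and Sections 5 and 6 prove Theorem 1.

## 2 Preliminaries: definitions and five lemmas

### 2.1 The inner boundary $\sigma P$

We restate the definition in [1, subsection 2.1], grouping its pieces by the steps of the list that generates them. Start with $(e_1,e_j)$, where $e_j$ is the last edge chased by $e_1$. From a pair $(e_i,e_j)$ move to $(e_{i'},e_{j'})$, where
$$(i',j')=\begin{cases}(i,j+1)&\text{if } e_i\prec e_{j+1},\\ (i+1,j)&\text{if } e_i\not\prec e_{j+1}\text{ and } e_j\ne e_{i+1},\\ (i+1,j+1)&\text{otherwise.}\end{cases}$$
Every pair visited is chasing, and the initial pair recurs after each index has advanced by $n$. The curve $\sigma P$ is the concatenation, over all steps, of these pieces:

- **(B1)** if $i'=i+1$, the open segment $e_i+v_{j+1}-Z_i^j$;
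- **(B2)** the curve $v_{i'}+v_{j+1}-Z$, where $Z$ runs over the closed clockwise arc from $Z_i^j$ to $Z_{i'}^{j'}$;
- **(B3)** if $j'=j+1$, the open segment $v_{i'}+e_{j'}-Z_{i'}^{j'}$.

Segments are directed like the corresponding edges. In the terms of [1], (B1) is the right lower border of $\mathsf{block}(e_i,e_j)$, (B3) is the left lower border of $\mathsf{block}(e_{i'},e_{j'})$, and (B2) is the bottom border of the frontier block between them.

**Note.** Where a piece (B3) is directly followed by a piece (B1), their common endpoint is not counted as a point of $\sigma P$. This is the convention of [1, Note 1].

### 2.2 Positions and directions

**Positions.** Let $\gamma:\mathbb R\to\partial P$ have period $n$, with $\gamma(i)=v_i$ and $\gamma$ affine on each $[i,i+1]$. We call $s$ a *position* of $\gamma(s)$. Put $s^-=\lceil s\rceil-1$ and $s^+=\lfloor s\rfloor$. The backward and forward edges of the unit containing $\gamma(s)$ are $e_{s^-}$ and $e_{s^+}$.

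**Directions.** Angles are real numbers measured clockwise, and $t(\theta)$ is the unit vector of direction $\theta$. Choose directions $\theta_i$ of the edges with $0<\theta_{i+1}-\theta_i<\pi$ and $\theta_{i+n}=\theta_i+2\pi$. For integers $i,j$, write $i\prec j$ if $0<\theta_j-\theta_i<\pi$. This implies $1\le j-i\le n-2$. Put $\Theta(s)=[\theta_{s^-},\theta_{s^+}]$.

**Supporting lines.** Let $\ell_\theta$ be the supporting line of direction $\theta$ with $P$ on its right. It contains $\gamma(s)$ exactly when $\theta\in\Theta(s)$ modulo $2\pi$. Let $d_\theta$ be the signed distance from $\ell_\theta$, nonnegative on $P$. The width $W_\theta=d_\theta+d_{\theta+\pi}$ is a positive constant. Put
$$\delta_\theta=d_{\theta+\pi}-d_\theta=W_\theta-2d_\theta .$$
Then $\delta_{\theta+\pi}=-\delta_\theta$, and $\delta_\theta$ vanishes on the *middle line* between $\ell_\theta$ and $\ell_{\theta+\pi}$.

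We use two basic facts throughout.

- **(F1)** If $s<s'$, $\varphi\in\Theta(s)$ and $\varphi'\in\Theta(s')$, then $\varphi\le\varphi'$, and all edges of the arc $\gamma[s,s']$ have directions in $[\varphi,\varphi']$.
- **(F2)** The function $d_\theta$ strictly increases along directions in $(\theta,\theta+\pi)$ and strictly decreases along directions in $(\theta-\pi,\theta)$, modulo $2\pi$.

**Lemma 1** ($Z$-points). *Let $0<\beta-\alpha<\pi$.*

1. *The product $d_\alpha d_\beta$ has a unique maximizer $Z$ on $P$. In the affine coordinates $p=d_\alpha/d_\alpha(Z)$ and $q=d_\beta/d_\beta(Z)$, we have $p,q\ge0$ and $p+q\le2$ on $P$. The line $p+q=2$ is $\ell_{\kappa+\pi}$ for some $\kappa\in(\alpha,\beta)$.*
2. *Let $z(\alpha,\beta)$ be the position $z$ of $Z$ with $\kappa+\pi\in\Theta(z)$. It is continuous in $(\alpha,\beta)$, and $z(\alpha,\beta)\le z(\alpha',\beta')$ whenever both are defined, $\alpha\le\alpha'$ and $\beta\le\beta'$.*

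For $i\prec j$ we abbreviate $z(\theta_i,\theta_j)$ to $z_i^j$. It is a position of $Z_i^j$.

### 2.3 Frames

**Definition 1.** A *frame* is a quadruple $F=(\alpha,\beta,a,b)$ with
$$0<\beta-\alpha<\pi,\qquad \alpha\in\Theta(a),\qquad\beta\in\Theta(b),\qquad a<b<a+n-1 .$$
It determines $A=\gamma(a)$, $B=\gamma(b)$, the objects $Z,z,\kappa,p,q$ of Lemma 1, and its *image* $X=A+B-Z$. It is *regular* if $a^-\prec b^-$ and $a^+\prec b^+$. Adding $(2\pi,2\pi,n,n)$ to a frame is called a *shift*.

Objects belonging to a frame $F_k$ carry the subscript $k$. Since $\beta<\kappa+\pi<\alpha+2\pi$ and $Z\notin\ell_\alpha\cup\ell_\beta$, fact (F1) gives $b<z<a+n$.

**Definition 2.** Write $F_1\le F_2$ if this inequality holds in all four coordinates. Say that $F_2$ is *nested in* $F_1$ if $\alpha_1\le\alpha_2$, $a_1\le a_2$, $\beta_2\le\beta_1$ and $b_2\le b_1$.

By (F1), any two frames are comparable under $\le$, or one is nested in the other.

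**Lemma 2** (Frames describe $\mathcal T$ and $\sigma P$).

1. *If $a^-\prec b^-$ and $a^+\prec b^+$, then the unit $u$ of $\gamma(a)$ chases the unit $u'$ of $\gamma(b)$, and $\zeta(u,u')=\gamma[z_{a^-}^{b^-},z_{a^+}^{b^+}]$. Every element of $\mathcal T$ is the triple $(B,Z,A)$ of a regular frame.*
2. *The curve $\sigma P$ is traced by the images of a family of frames that increases under $\le$. Each round of $\sigma P$ shifts the frame once.*

**Lemma 3** (One frame). *Every frame has the following properties.*

1. *$\delta_\alpha(X)\ge0\ge\delta_\alpha(Z)$ and $\delta_\beta(X)\ge0\ge\delta_\beta(Z)$. If $\delta_\alpha(X)=0$, then $\kappa+\pi\in\Theta(b)$ and $\ell_{\kappa+\pi}$ contains an edge. If $\delta_\beta(X)=0$, then $\kappa-\pi\in\Theta(a)$.*
2. *$d_\theta(X)<W_\theta$ for all $\theta\in[\alpha,\beta]$.*
3. *If $X\in\partial P$, then $X$ has a unique position in $(a,b)$. We denote it by $x$.*

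**Lemma 4** (Middle lines). *Let $Y$ be a point with $d_\nu(Y)\le0$. Let $\alpha>\nu-\pi$ and $\beta<\nu+\pi$ satisfy $\delta_\alpha(Y)\ge0$ and $\delta_\beta(Y)\ge0$. If $\beta\ge\alpha+\pi$, then:*

1. *$\delta_\alpha(Y)=\delta_\beta(Y)=0$;*
2. *for each $\theta\in(\alpha+\pi,\beta)$, the lines $\ell_\theta$ and $\ell_{\theta+\pi}$ touch $P$ in one point each, and $Y$ is the midpoint of these two distinct points.*

**Lemma 5** (Forward motion). *Let $F_1\le F_2$ and $\beta_2<\alpha_1+\pi$. Then $X_2-X_1$ lies in the convex cone $C$ spanned by $t(\alpha_1)$ and $t(\beta_2)$, which contains no line. If $X_1=X_2$, then $a_1=a_2$ and $b_1=b_2$.*

## 3 Technique overview

Five of the six properties follow by comparing two frames. If one frame is nested in the other, the distance from a single supporting line settles the comparison. If $F_1\le F_2$, then $A$, $B$ and $-Z$ all move in directions between $\alpha_1$ and $\beta_2$. So $X$ moves forward, provided that these directions span less than $\pi$.

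This proviso is the real difficulty, and Lemma 4 removes it. The image of a frame lies on the near side of the middle lines of both its directions. For a point outside the interior of $P$, this is possible only within a half-circle of directions, apart from one explicit degeneracy.

For Sector-continuity we apply the same lemma at the vertex $V$. It shows that the relevant part of $\partial P$ is the graph of a concave function, and the intermediate value theorem finishes the proof.

## 4 Proofs of the lemmas stated in Section 2

### 4.1 Where a supporting line crosses a fixed line

Fix an origin and a direction $\nu$. Use coordinates $(\xi,\eta)$ along $t(\nu)$ and $t(\nu+\pi/2)$, so that $\eta>0$ to the right of the $\xi$-axis. For $\theta\not\equiv\nu\pmod\pi$, let $\ell_\theta$ cross this axis at $\xi=c(\theta)$. Then
$$d_\theta=\sin(\theta-\nu)\,\big(c(\theta)-g_\theta\big),\qquad\text{where } g_\theta(\xi,\eta)=\xi-\eta\cot(\theta-\nu). \tag{1}$$
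Thus $c(\theta)=\max_P g_\theta$ if the sine is positive, and $c(\theta)=\min_P g_\theta$ if it is negative. In both cases the extremum is attained exactly on $\ell_\theta\cap P$.

**Fact 1.** *Let $\theta\le\theta'$ lie in one interval $(\nu+m\pi,\nu+(m+1)\pi)$, $m\in\mathbb Z$. If $\ell_\theta$ and $\ell_{\theta'}$ both touch $P$ at points with $\eta\ge0$, then $c(\theta)\le c(\theta')$.*

*Proof.* We have $g_\theta\le g_{\theta'}$ wherever $\eta\ge0$. Evaluate this at the contact point of $\ell_\theta$ if the sine is positive, and at that of $\ell_{\theta'}$ if it is negative. ∎

*Proof of Lemma 4.* Take $Y$ as the origin. Then $\eta\ge0$ on $P$. For $\theta\in(\nu,\nu+\pi)$, formula (1) gives
$$\delta_\theta(Y)=-\sin(\theta-\nu)\,\big(c(\theta)+c(\theta+\pi)\big).$$
Both $c(\theta)$ and $c(\theta+\pi)$ are nondecreasing on this interval, by Fact 1. The interval contains $[\alpha+\pi,\beta]$, and $\delta_{\alpha+\pi}(Y)\le0\le\delta_\beta(Y)$. So the sum $c(\theta)+c(\theta+\pi)$ is nonnegative at $\alpha+\pi$ and nonpositive at $\beta$. Hence it vanishes on $[\alpha+\pi,\beta]$, and both of its terms are constant there. This proves part 1.

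Let $\alpha+\pi<\theta<\beta$. A contact point of $\ell_\theta$ with $\eta>0$ would give $\max_P g_\beta>\max_P g_\theta$. A contact point of $\ell_{\theta+\pi}$ with $\eta>0$ would give $\min_P g_{\alpha+\pi}<\min_P g_\theta$. Both contradict constancy. So the only contact points are $(c(\theta),0)$ and $(-c(\theta),0)$. They are distinct because $W_\theta>0$. ∎

### 4.2 The $Z$-points

*Proof of Lemma 1.* 1. Let $Z$ be any maximizer. It has coordinates $(p,q)=(1,1)$. For $Y\in P$, the derivative of $pq$ at $Z$ along $Y-Z$ is $p(Y)+q(Y)-2$, which must be nonpositive. So $p+q\le2$ on $P$, and this forces $pq<1$ at every other point of $P$. The gradient of $p+q$ is a positive multiple of that of $d_\kappa$ for some $\kappa\in(\alpha,\beta)$. Hence the line $p+q=2$ is $\ell_{\kappa+\pi}$.

2. Each interval $\Theta(s)$ is shorter than $\pi$. So $z(\alpha,\beta)$ is the only position $z$ of $Z$ for which $\Theta(z)$ meets $[\alpha+\pi,\beta+\pi]$. This condition and the maximizing property both pass to limits, and $z$ is locally bounded. Hence $z$ is continuous.

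Suppose that $\alpha\le\alpha'$ and $\beta\le\beta'$ but $z'<z$, where primes refer to $(\alpha',\beta')$. By (F1),
$$\alpha\le\alpha'<\kappa'\le\kappa<\beta\le\beta' .$$
The arc $\gamma[z',z]$ has directions in $[\kappa'+\pi,\kappa+\pi]$, so $Z-Z'$ is nonzero and has a direction $\nu$ in this interval. It follows that $\beta,\beta'\in(\nu-\pi,\nu)$ and $\alpha+2\pi,\alpha'+2\pi\in(\nu,\nu+\pi)$.

Take the line $Z'Z$ as the $\xi$-axis. The lines $\ell_\alpha,\ell_{\alpha'},\ell_\beta,\ell_{\beta'}$ touch $P$ on the complementary arc $\gamma[z-n,z']$, where $\eta\ge0$. Fact 1 gives
$$c(\alpha)+c(\beta)\le c(\alpha')+c(\beta'). \tag{2}$$
By (1), the restriction of $d_\alpha d_\beta$ to the axis is a concave quadratic with its peak at $(c(\alpha)+c(\beta))/2$. It is larger at $Z$ than at $Z'$, so this peak lies beyond the midpoint of $Z'Z$. Likewise, the peak of $d_{\alpha'}d_{\beta'}$ lies before that midpoint. This contradicts (2). ∎

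### 4.3 Frames

*Proof of Lemma 2.* 1. The chasing claim is immediate. From $1\le b^+-a^+\le n-2$ we get $a<b<a+n-1$. Move $(\alpha,\beta)$ linearly from $(\theta_{a^-},\theta_{b^-})$ to $(\theta_{a^+},\theta_{b^+})$. Throughout the motion $(\alpha,\beta,a,b)$ is a regular frame. By Lemma 1, $z$ moves continuously and monotonically from $z_{a^-}^{b^-}$ to $z_{a^+}^{b^+}$, staying within $(b,a+n)$. So $Z$ sweeps out exactly $\zeta(u,u')$.

Given $(B,Z,A)\in\mathcal T$, choose positions of $A,B$ with $a<b<a+n$. Then $a^-\prec b^-$ and $a^+\prec b^+$, and one of the frames above has the given triple.

2. Treat the indices in subsection 2.1 as integers with $i\prec j$. Trace the pieces of each step by
$$\begin{aligned}
\text{(B1)}\quad&(\theta_i,\ \theta_j,\ a,\ j+1), && i<a<i+1,\\
\text{(B2)}\quad&\big((1-\lambda)\theta_i+\lambda\theta_{i'},\ (1-\lambda)\theta_j+\lambda\theta_{j'},\ i',\ j+1\big), &&0\le\lambda\le1,\\
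\text{(B3)}\quad&(\theta_{i'},\ \theta_{j'},\ i',\ b), &&j'<b<j'+1 .
\end{aligned}$$
These are frames. The condition $0<b-a<n-1$ holds in (B1) and (B3) because the ranges are open. It holds in (B2) because $j+1-i'$ equals $j-i$ or $j'-i'$. As in part 1, the point $Z$ traces the required arc in (B2). No coordinate ever decreases, and one round adds $n$ to both indices. ∎

*Proof of Lemma 3.* In the coordinates $(p,q)$ we have
$$A=(0,q_A),\qquad B=(p_B,0),\qquad Z=(1,1),\qquad X=(p_B-1,\ q_A-1),$$
with $0\le p_B,q_A\le2$. The pair $(p_B,q_A)$ is not $(0,0)$, since $A\ne B$. It is not $(2,2)$ either. Otherwise $B,Z,A$ would lie in this order on the supporting line $p+q=2$, so $\gamma[b,a+n]$ would lie within one closed edge, contrary to $a+n-b>1$.

1. Let $M=\max_P p$, so that $p_B\le M\le2$. After division by $d_\alpha(Z)$, the numbers $\delta_\alpha(Z)$ and $\delta_\alpha(X)$ become
$$M-2\le0\qquad\text{and}\qquad (M-p_B)+(2-p_B)\ge0 .$$
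If the second is zero, then $B=(2,0)$. So $\ell_{\kappa+\pi}$ contains the distinct points $B$ and $Z$, and hence an edge. Since $\beta\in\Theta(b)$ and $0<\kappa+\pi-\beta<\pi$, the angle $\kappa+\pi$ itself lies in $\Theta(b)$. The claims for $\beta$ are symmetric.

2. For $\theta=\alpha,\beta$ this follows from part 1. For $\alpha<\theta<\beta$, the function $d_\theta$ is a constant plus a positive combination of $p$ and $q$. The coordinates of $X-Z=(p_B-2,q_A-2)$ are nonpositive and not both zero. So $d_\theta(X)<d_\theta(Z)\le W_\theta$.

3. The affine function $q_Ap+p_Bq-p_Bq_A$ vanishes on the line $AB$. Its value at $Z$ is $1-(1-p_B)(1-q_A)>0$, and its value at $X$ is the opposite. The arc $\gamma[b,a+n]$ contains $Z$ and lies in one closed half-plane bounded by the line $AB$. So it misses $X$. ∎

*Proof of Lemma 5.* Lemma 1 gives $z_1\le z_2$. Write
$$X_2-X_1=(A_2-A_1)+(B_2-B_1)+(Z_1-Z_2).$$
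By (F1), the three terms are sums of vectors with directions in $[\alpha_1,\alpha_2]$, $[\beta_1,\beta_2]$ and $[\kappa_1,\kappa_2]$, respectively. All these vectors lie in $C$. As $C$ contains no line, their sum vanishes only if each of them does. ∎

## 5 Proofs of Block-disjointness, Reversibility-of-$f$ and Interleavity-of-$f$

### 5.1 Block-disjointness and Reversibility-of-$f$

**Proposition 1.** *A point $X$ outside the interior of $P$ has at most one preimage in $\mathcal T$.*

*Proof.* By Lemma 2, consider regular frames $F_1,F_2$ with image $X$. It suffices to show that $A_1=A_2$ and $B_1=B_2$.

Choose $\nu$ with $d_\nu(X)\le0$. Then $d_{\nu+\pi}(X)\ge W_{\nu+\pi}$. By Lemma 3(2), neither interval $[\alpha_k,\beta_k]$ contains an angle congruent to $\nu+\pi$. So we can shift the frames until both intervals lie in $(\nu-\pi,\nu+\pi)$. Up to exchanging the frames, there are two cases.

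*Case 1: $F_2$ is nested in $F_1$.* Put $d=d_{\kappa_2}$. We have $\alpha_1\le\alpha_2<\kappa_2<\beta_2\le\beta_1<\alpha_1+\pi$. By (F1) and (F2), $d$ strictly decreases along $\gamma[a_1,a_2]$ and strictly increases along $\gamma[b_2,b_1]$. Also, $Z_2$ maximizes $d$ on $P$. So all three brackets in
$$0=[d(A_1)-d(A_2)]+[d(B_1)-d(B_2)]+[d(Z_2)-d(Z_1)]$$
are nonnegative. They must vanish, which gives $a_1=a_2$ and $b_1=b_2$.

*Case 2: $F_1\le F_2$.* Suppose that $(a_1,b_1)\ne(a_2,b_2)$. Lemma 5 gives $\beta_2\ge\alpha_1+\pi$. By Lemma 3(1), we can apply Lemma 4 to $X$ and the angles $\alpha_1,\beta_2$. It shows that $\delta_{\alpha_1}(X)=\delta_{\beta_2}(X)=0$ and that no edge has its direction in $(\alpha_1+\pi,\beta_2)$.

By Lemma 3(1) again, $\kappa_1+\pi$ is the direction of an edge, $\kappa_1+\pi\in\Theta(b_1)$, and $\kappa_2-\pi\in\Theta(a_2)$. Regularity and (F1) now give
$$\begin{aligned}
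\kappa_1+\pi&\le\theta_{b_1^+}<\theta_{a_1^+}+\pi\le\kappa_2&&\text{if }a_1<a_2,\\
\kappa_1+\pi&\le\theta_{b_2^-}<\theta_{a_2^-}+\pi\le\kappa_2&&\text{if }b_1<b_2 .
\end{aligned}$$
In either case the edge direction $\kappa_1+\pi$ lies in $(\alpha_1+\pi,\beta_2)$, a contradiction. ∎

*Proof of Block-disjointness and Reversibility-of-$f$.* Different blocks are images of disjoint subsets of $\mathcal T$. So a common point of two blocks has two preimages, and lies in the interior of $P$ by Proposition 1. The same proposition shows that $f$ is injective on $\mathcal T^*$. Its image is $f(\mathcal T)\cap\partial P$ by definition. ∎

### 5.2 Interleavity-of-$f$

**Proposition 2.** *If $F_1\le F_2$ and both images lie on $\partial P$, then $x_1\le x_2$.*

*Proof.* Suppose that $x_2<x_1$. Then $a_1\le a_2<x_2<x_1<b_1\le b_2$. Choose $\nu\in\Theta(x_2)$. We have $d_\nu(X_2)=0$ and $\alpha_2\le\nu\le\beta_1$, so $\alpha_1>\nu-\pi$ and $\beta_2<\nu+\pi$.

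Along $\gamma[a_1,b_1]$, the function $d_{\alpha_1}$ starts at $0$ and strictly increases once the arc leaves $\ell_{\alpha_1}$. So either $d_{\alpha_1}(X_2)=0$, or $d_{\alpha_1}(X_2)<d_{\alpha_1}(X_1)\le W_{\alpha_1}/2$ by Lemma 3(1). In both cases $\delta_{\alpha_1}(X_2)>0$. Since also $\delta_{\beta_2}(X_2)\ge0$, Lemma 4(1) forces $\beta_2<\alpha_1+\pi$.

Lemma 5 now gives $X_2-X_1\in C$. But the arc $\gamma[x_2,x_1]$ has directions in $[\alpha_1,\beta_1]$, so $X_1-X_2$ is a nonzero vector of $C$. This is impossible, because $C$ contains no line. ∎

*Proof of Interleavity-of-$f$.* Follow $\sigma P$ by the frames of Lemma 2(2). By Proposition 2, the positions $x$ of the points where it meets $\partial P$ never decrease. One round of $\sigma P$ shifts the frame, and so adds exactly $n$ to $x$. Thus $\sigma P$ visits the common points in their clockwise order on $\partial P$, once around. ∎

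## 6 Proofs of Monotonicity-of-$f$ and the two sector properties

### 6.1 Monotonicity-of-$f$ and Sector-monotonicity

**Proposition 3.** *Let $F_1,F_2$ have images on $\partial P$, with $x_1<x_2$. Then $z_1\le z_2$. If $z_1=z_2$, then $a_1\le a_2$ and $b_1\le b_2$.*

*Proof.* Assume $z_2\le z_1$. We show that $z_1=z_2$, $a_1\le a_2$ and $b_1\le b_2$. Proposition 2 excludes $F_2\le F_1$. If $F_1\le F_2$, the claim follows from Lemma 1. Two nested cases remain.

*Case 1: $F_2$ is nested in $F_1$.* Put $d=d_{\alpha_2}$. Since $d(A_2)=0$,
$$[d(Z_2)-d(Z_1)]+[d(B_1)-d(B_2)]=d(X_1)-d(A_1)-d(X_2). \tag{3}$$
The arc $\gamma[a_1,b_1]$ has directions in $(\alpha_2-\pi,\alpha_2+\pi)$. So along it $d$ is first nonincreasing and then nondecreasing. As $a_1<x_1<x_2<b_1$, we get $d(X_1)\le\max\{d(A_1),d(X_2)\}$. Hence the right side of (3) is nonpositive.

The arc $\gamma[z_2,z_1]$ has directions in $[\kappa_2+\pi,\kappa_1+\pi]\subset(\alpha_2+\pi,\alpha_2+2\pi)$, so $d$ strictly decreases along it. The arc $\gamma[b_2,b_1]$ has directions in $[\beta_2,\beta_1]\subset(\alpha_2,\alpha_2+\pi)$, so $d$ strictly increases along it. Both brackets in (3) are therefore nonnegative, and must vanish. This gives $z_1=z_2$ and $b_1=b_2$, while $a_1\le a_2$ holds by nesting.

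*Case 2: $F_1$ is nested in $F_2$.* This is the mirror image of Case 1. With $d=d_{\beta_1}$,
$$[d(Z_1)-d(Z_2)]+[d(A_2)-d(A_1)]=d(X_2)-d(X_1)-d(B_2)\le0 .$$
Now $d$ strictly increases along $\gamma[z_2,z_1]$ and strictly decreases along $\gamma[a_2,a_1]$. So $z_1=z_2$ and $a_1=a_2$, while $b_1\le b_2$ holds by nesting. ∎

*Proof of Monotonicity-of-$f$.* For each $x$ with $\gamma(x)\in f(\mathcal T)$, let $\Phi(x)$ be the position of $f_2^{-1}(\gamma(x))$ in $(x,x+n)$. To see that it exists, take a regular frame with image $\gamma(x)$, shifted so that $a<x<b$. Then $x<b<z<a+n<x+n$, and $\Phi(x)=z$.

By Proposition 3, $\Phi$ is nondecreasing. By definition, $\Phi(x+n)=\Phi(x)+n$. These two statements are the required circular monotonicity. ∎

*Proof of Sector-monotonicity.* Each point of $f(\mathcal T)\cap\partial P$ has one preimage, so it lies in exactly one sector. Moreover,
$$\mathsf{sector}(v_i)\cap\partial P=\gamma\big(\Phi^{-1}(i)\big),\qquad \mathsf{sector}(e_i)\cap\partial P=\gamma\big(\Phi^{-1}((i,i+1))\big).$$
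The clockwise order follows from the two properties of $\Phi$ just proved. ∎

### 6.2 Sector-continuity

*Proof of Sector-continuity.* Let $V=v_k$. We show that $\Phi^{-1}(k)$ is an interval. Let $x_1<x<x_2$ with $\Phi(x_1)=\Phi(x_2)=k$, and put $X=\gamma(x)$. Take regular frames $F_1,F_2$ whose images have the positions $x_1,x_2$. Then $z_1=z_2=k$, and Proposition 3 gives $a_1\le a_2$ and $b_1\le b_2$.

**Step 1. The arc $\Gamma=\gamma[a_1,b_2]$ turns by less than $\pi$.** Choose $\nu\in(\theta_{k-1},\theta_k)$, so that $d_\nu(V)=0$. Since $b_2<k<a_1+n$, we have $\beta_2<\nu<\alpha_1+2\pi$. Lemma 3(1) gives $\delta_{\alpha_1+\pi}(V)\ge0$ and $\delta_{\beta_2+\pi}(V)\ge0$.

Apply Lemma 4 to $V$ and the angles $\alpha_1+\pi,\beta_2+\pi$. If $\beta_2>\alpha_1+\pi$, it makes $V$ the midpoint of two distinct points of $P$, which is impossible for a vertex. So $\beta_2\le\alpha_1+\pi$. The edges of $\Gamma$ have directions in $[\alpha_1,\beta_2]$, and no two are parallel. Hence
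$$\theta_{b_2^-}-\theta_{a_1^+}<\pi. \tag{4}$$

**Step 2. There are $a\in[a_1,a_2]$ and $b\in[b_1,b_2]$ with $\gamma(a)+\gamma(b)-V=X$.** By (4), we can choose coordinates with origin $V$ in which $\Gamma$ is the graph of a concave function $h$, traversed from left to right. Write $\bar s$ for the abscissa of $\gamma(s)$.

For $r=1,2$ we have $\bar a_r+\bar b_r=\bar x_r$ and $\bar a_r<\bar x_r<\bar b_r$. Hence $\bar a_r<0<\bar b_r$. On the possibly degenerate rectangle $R=[\bar a_1,\bar a_2]\times[\bar b_1,\bar b_2]$ we can therefore define
$$G(\bar a,\bar b)=h(\bar a)+h(\bar b)-h(\bar a+\bar b).$$
Since $h$ is concave and $\bar a<0<\bar b$, the function $G$ is nondecreasing in $\bar a$ and nonincreasing in $\bar b$. It vanishes at the corners $(\bar a_1,\bar b_1)$ and $(\bar a_2,\bar b_2)$. So $G\le0$ on the left and top sides of $R$, and $G\ge0$ on the bottom and right sides.

The line $\bar a+\bar b=\bar x$ separates these two corners. It thus meets $R$ in a segment joining the first pair of sides to the second. At some point $(\bar a,\bar b)$ of this segment, $G$ vanishes. The corresponding points $A=\gamma(a)$ and $B=\gamma(b)$ satisfy $A+B-V=X$ and $a<x<b$.

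**Step 3. The triple $(B,V,A)$ belongs to $\mathcal T$.** First, $a^-<b^-$ and $a^+<b^+$. Otherwise $A,X,B$ would lie on one closed edge, and the vertex $V=A+B-X$ would lie strictly between $A$ and $B$.

Next we show $a^-\prec b^-$. If $a>a_1$, then $a_1^+\le a^-<b^-\le b_2^-$, and (4) applies. If $a=a_1$, then $B-B_1=X-X_1$. So the chords $X_1X$ and $B_1B$ of the graph have equal slopes, with $x_1<b_1$ and $x<b$. By concavity, $\gamma[x_1,b]$ is straight. As $x_1<b_1\le b$, we get $b^-=b_1^-$. Thus $(a^-,b^-)=(a_1^-,b_1^-)$, and the regularity of $F_1$ applies.

The relation $a^+\prec b^+$ is symmetric. It follows from (4) if $b<b_2$, and from the regularity of $F_2$ if $b=b_2$.

Finally, $\theta_{a^-}\le\alpha_2$, $\theta_{b^-}\le\beta_2$, $\theta_{a^+}\ge\alpha_1$ and $\theta_{b^+}\ge\beta_1$. By Lemma 1,
$$z_{a^-}^{b^-}\le z_2=k=z_1\le z_{a^+}^{b^+}.$$
Lemma 2(1) now gives $(B,V,A)\in\mathcal T$, so $f_2^{-1}(X)=V$. Since $x<b_2<k<a_1+n<x+n$, we conclude that $\Phi(x)=k$. ∎

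This completes the proof of Theorem 1.
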